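\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Oh}{\widehat{\mathcal O}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ch}{ch}

\title{Translation functors and projective covers for the triplet $W$-algebra $\mathcal{W}_{p_+,p_-}$}
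\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
We give a short proof of Nakano's theorem that certain logarithmic modules of $L_0$ nilpotent rank three, glued from four lattice modules, are projective covers for the triplet $W$-algebra $\W_{p_+,p_-}$. Fusion with two rigid Virasoro modules provides translation functors, which produce the projective covers from the two semisimple blocks. The glued modules are then recognized from their length and the action of $L_0$. The same method gives the socle series of the projective covers of all simple modules.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The triplet $W$-algebra $\W_{p_+,p_-}$, for coprime integers $p_\pm\geq 2$, goes back to Feigin, Gainutdinov, Semikhatov and Tipunin \cite{FGST}. It is a non-simple vertex operator algebra whose simple quotient is a Virasoro minimal model. Adamovi\'c and Milas \cite{AM1,AM2} (for $p_+=2$) and Tsuchiya and Wood \cite{TW} (in general) proved that it is $C_2$-cofinite and found its simple modules. These are $2p_+p_-$ modules $\X^\pm_{r,s}$ together with the modules of the minimal model.

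The module category has two semisimple blocks, thin blocks with two simple modules, and thick blocks with five. In a thick block $L_0$ can have Jordan blocks of size three. Such modules were studied by Rasmussen \cite{Ra} and by Gaberdiel, Runkel and Wood \cite{GRW1,GRW2}, and were realized in the vacuum block by Adamovi\'c and Milas \cite{AM4}. Nakano \cite{Na1} constructed such modules $\PP^\pm_{r,s}$ in every thick block and proved that $\PP^\pm_{r,s}$ is the projective cover of $\X^\pm_{r,s}$. He also determined the projective covers of the remaining simple modules. His proof, the only one we know of, computes $\Ext^1$-groups for a long series of auxiliary Virasoro modules and $\W_{p_+,p_-}$-modules, and rests on the logarithmic couplings of \cite{KR}.

Our aim is a shorter proof of these results (Theorems \ref{layers}, \ref{main} and \ref{minimal}). The submodules of $\PP^\pm_{r,s}$ are hard to read off from its definition, so we find the projective covers first and identify them afterwards. Fusion with the Virasoro Kac modules $\K_{2,1}$ and $\K_{1,2}$ defines exact self-adjoint functors $\Theta_+$ and $\Theta_-$, whose effect on composition factors is a character computation. The simple modules $\X^\pm_{p_+,p_-}$ are projective and injective, hence so are the modules $\Theta_+\Theta_-\X^\pm_{p_+,p_-}$. Up to equivalences of blocks, these are the required projective covers, and they have length $18$. If $N$ is the nilpotent part of $L_0$, then $N^2$ maps such a projective cover into its simple socle $X$. It therefore embeds in every module $M$ such that $X$ is a composition factor of $N^2M$. Finally, $\PP^\pm_{r,s}$ has length $18$, and $N^2$ acts on it as a nonzero multiple of the product of two screening operators.

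We use two groups of known results. The first consists of the facts on $\W_{p_+,p_-}$ recalled in Subsection \ref{simple}, which are also the starting point of \cite{Na1}. The second, which is not used there, consists of the tensor structure on Virasoro modules \cite{CJORY,CMY} and the rigidity and fusion rules of $\K_{2,1}$ and $\K_{1,2}$, due to McRae and Sopin \cite{MS1}. From \cite{Na1} we take only the construction of the glued modules, which is needed to state the main theorem.

Several ideas are borrowed. Our handling of translation functors follows the classical pattern of \cite[II.7]{Ja}. The closest earlier work is that of McRae and Yang \cite{MY}, who obtained the projective covers for the triplet algebra $\W_p$ by fusing projective simple modules with a rigid module; see also \cite{TWp}. That Kac modules induce to untwisted $\W_{p_+,p_-}$-modules is shown in \cite[Section 5]{MS2}; we include a proof of what we need. Nakano \cite{Na2} showed that the modules $\PP^\pm_{r,s}$ occur in iterated fusion products, but used the results of \cite{Na1} to do so.

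The paper is arranged as follows. In Section \ref{Vir}, we compute the effect of $\Theta_\pm$ on Virasoro characters. In Section \ref{triplet}, we recall $\W_{p_+,p_-}$ and the glued modules. In Section \ref{transl}, we let $\Theta_\pm$ act on $\W_{p_+,p_-}$-modules, derive the block decomposition, and show that all thick blocks are equivalent. In Section \ref{proj}, we determine the projective covers.

\section{Virasoro modules}
\label{Vir}

We write $p=p_+$, $q=p_-$, $r^\vee=p-r$ and $s^\vee=q-s$. No order between $p$ and $q$ is assumed. Every statement has a \emph{mirror image}, obtained by exchanging $p$ with $q$, first with second indices, and the subscripts $\pm$. We prove one of the two and use both.

\subsection{Characters}

All Virasoro modules have central charge $1-6(p-q)^2/pq$. Let $M[h]$ be the generalized $L_0$-eigenspace of $M$, let $\ch M=\sum_h\dim M[h]\,t^h$, and let $L(h)$ be the simple module of lowest weight $h$. For $m\in\Z$ put
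\[
h(m)=\frac{m^2-(p-q)^2}{4pq},\qquad h_{r,s}=h(rq-sp),\qquad
\chi_m=\chi_{-m}=\frac{t^{h(m)}}{\prod_{n\geq1}(1-t^n)}.
\]
Thus $\chi_m$ is the character of a Verma module. Let $\OO$ be the category of finite length modules with composition factors $L(h(m))$, $m\geq0$. Let $\Oh$ be the category of modules that are unions of submodules in $\OO$. The simple objects of $\OO$ are the \emph{minimal modules}
\[
L_{r,s}=L_{r^\vee,s^\vee}=L(h_{r,s})\qquad(1\leq r<p,\ 1\leq s<q)
\]
and the modules
\[
\LL^k_{r,s}=L\bigl(h((k+1)pq-rq-sp)\bigr)\qquad(k\geq1,\ 1\leq r\leq p,\ 1\leq s\leq q),
\]
and there are no other coincidences in this list. We set $L_{r,s}=0$ if $r\in\{0,p\}$ or $s\in\{0,q\}$. For $k\geq0$ and $r,s\in\Z$ define
\[
Z^k_{r,s}=\sum_{n=k+1,\,k+3,\,\dots}\ \sum_{a,b=\pm1}ab\;\chi_{npq+arq+bsp}.
\]

\begin{prop}[\cite{FF,IK}]
\label{FFchar}
We have $\ch\LL^k_{r,s}=Z^k_{r,s}$, and $\ch L_{r^\vee,s}=Z^0_{r,s}$ for $0\leq r\leq p$, $0\leq s\leq q$. Every submodule of a Verma module is generated by at most two vectors.
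\end{prop}

Call two integers $m,m'$ \emph{linked} if $m'\equiv\pm m \pmod{2p}$ and $m'\equiv\pm m\pmod{2q}$, with independent signs. All indices occurring in $Z^k_{r,s}$ are linked. Hence $\ch L(h(m))$ involves only indices linked to $m$. Inverting this unitriangular system, we see that the composition factors of the Verma module of weight $h(m)$ are of the form $L(h(m'))$ with $m'$ linked to $m$. A non-split extension of non-isomorphic simple modules is a quotient of a Verma module or the contragredient of one. So every $M\in\Oh$ decomposes functorially as
\begin{equation}
\label{linkage}
M=\bigoplus_\beta M_\beta ,
\end{equation}
where $\beta$ runs over the linkage classes and $M_\beta$ has composition factors $L(h(m))$ with $m\in\beta$. If $\ch M$ is defined, then $\ch M_\beta$ is the part of $\ch M$ that involves the $\chi_m$ with $m\in\beta$.

\subsection{Fusion with Kac modules}

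\begin{thm}[\cite{CJORY,CMY,HKL}]
\label{tensor}
The fusion product $\boxtimes$ makes $\OO\subset\Oh$ braided monoidal categories. It is right exact and commutes with direct limits, and its unit is the universal Virasoro vertex operator algebra. The double braiding $\mathcal R^2$ and the twist $\theta=e^{2\pi iL_0}$ satisfy
\[
\theta_{M\boxtimes M'}=\mathcal R^2\circ(\theta_M\boxtimes\theta_{M'}).
\]
A vertex operator algebra $A\in\Oh$ that extends the unit is a commutative algebra in $\Oh$. The generalized $A$-modules lying in $\Oh$ are exactly the modules $\mu:A\boxtimes M\to M$ over this algebra that are \emph{local}, that is, satisfy $\mu\circ\mathcal R^2=\mu$.
\end{thm}

Let $\K_{r,s}\in\OO$ $(r,s\geq1)$ be the Kac modules of \cite{MRR}, and put $\K_{0,s}=\K_{r,0}=0$. We use only the following properties. The module $\K_{1,1}$ is the unit, $\K_{r,1}$ and $\K_{1,s}$ are quotients of Verma modules, and
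\begin{equation}
\label{Kacchar}
\ch\K_{r,s}=\chi_{rq-sp}-\chi_{rq+sp}.
\end{equation}

\begin{thm}[{\cite[Theorem 1.1]{MS1}}]
\label{MS}
The modules $\K_{2,1}$ and $\K_{1,2}$ are rigid and self-dual. For $r,s\geq1$ there is an exact sequence
\[
0\to\K_{r-1,s}\to\K_{2,1}\boxtimes\K_{r,s}\to\K_{r+1,s}\to0,
\]
and the mirror image holds for $\K_{1,2}$.
\end{thm}

Define functors on $\Oh$ and operators on characters by
\begin{align*}
\Theta_+M&=M\boxtimes\K_{2,1},&\tau_+\chi_m&=\chi_{m-q}+\chi_{m+q},\\
\Theta_-M&=M\boxtimes\K_{1,2},&\tau_-\chi_m&=\chi_{m-p}+\chi_{m+p}.
\end{align*}
By rigidity, each of $\Theta_\pm$ is adjoint to itself, and hence exact.

\begin{lem}
\label{char}
If $M\in\Oh$ has finite-dimensional weight spaces, then so does $\Theta_+M$, and $\ch\Theta_+M=\tau_+\ch M$.
\end{lem}
\begin{proof}
Since $\Theta_+$ is exact and commutes with direct limits, it suffices to show that
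\[
D(m):=\ch\Theta_+L(h(m))-\tau_+\ch L(h(m))
\]
vanishes for all $m\geq0$. Choose $r,s\geq1$ with $rq-sp=m$. The formula holds for $\K_{r,s}$ by \eqref{Kacchar} and Theorem \ref{MS}. The composition factors of $\K_{r,s}$ are $L(h(m))$, once, and some $L(h(m'))$ with $m'>m$. So $D(m)$ is a finite linear combination of the $D(m')$ with $m'>m$. By iteration we can take all these $m'$ as large as we like.

On the other hand, $\Theta_+L(h(m))$ is a subquotient of $\Theta_+\K_{r,s}$. So for every $m\geq q$ the series $D(m)$ has no term of degree below $h(m-q)$. The two observations give $D(m)=0$.
\end{proof}

The definition of $Z^k_{r,s}$ gives $Z^k_{0,s}=0$ and
\begin{align}
\tau_+Z^k_{r,s}&=Z^k_{r-1,s}+Z^k_{r+1,s},\label{Z1}\\
Z^k_{p+1,s}&=Z^k_{p-1,s}+Z^{k-1}_{1,s}+Z^{k+1}_{1,s}\qquad(k\geq1).\label{Z2}
\end{align}

\section{The triplet $W$-algebra $\W_{p_+,p_-}$}
\label{triplet}

\subsection{Simple modules and lattice modules}
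\label{simple}

Put $\alpha_+=\sqrt{2q/p}$ and $\alpha_-=-\sqrt{2p/q}$. For $1\leq r\leq p$ and $1\leq s\leq q$, let $\V^+_{r,s}$ (respectively $\V^-_{r,s}$) be the sum of the Fock modules of Heisenberg weight
\[
\tfrac{1-r}{2}\alpha_++\tfrac{1-s}{2}\alpha_-+\tfrac n2\sqrt{2pq}
\]
with $n$ even (respectively odd). These are the simple modules of the lattice vertex operator algebra $\V^+_{1,1}$. The screening operators
\[
Q_+=Q^{[r]}_+:\V^\epsilon_{r,s}\to\V^{-\epsilon}_{r^\vee,s}\quad(r<p),\qquad
Q_-=Q^{[s]}_-:\V^\epsilon_{r,s}\to\V^{-\epsilon}_{r,s^\vee}\quad(s<q)
\]
are Virasoro homomorphisms. They are the zero modes of primary fields $Q_\pm(z)$ of weight one \cite{TW}. The triplet $W$-algebra is
\[
\W=\W_{p_+,p_-}=\ker Q_+\cap\ker Q_-\subset\V^+_{1,1}.
\]
Let $\CC$ be the category of grading-restricted generalized $\W$-modules. We write $nM$ for a direct sum of $n$ copies of $M$, and $[M]$ for the class of $M$ in the Grothendieck group.

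\begin{thm}[\cite{AM1,AM2,TW}]
\label{class}
\mbox{}
\begin{enumerate}
\item $\W$ is $C_2$-cofinite. As a Virasoro module, $\W=\K_{1,1}\oplus\bigoplus_{k=3,5,\dots}k\LL^k_{1,1}$.
\item $\W$ has an ideal $I$, simple as a $\W$-module, such that $\W/I$ is the simple Virasoro vertex operator algebra.
\item The simple $\W$-modules are the minimal modules, on which $I$ acts by zero, and modules $\X^\pm_{r,s}$ $(1\leq r\leq p,\ 1\leq s\leq q)$ with Virasoro decompositions
\[
\X^+_{r,s}=\bigoplus_{k=1,3,\dots}k\LL^k_{r,s},\qquad
\X^-_{r,s}=\bigoplus_{k=2,4,\dots}k\LL^k_{r,s}.
\]
\end{enumerate}
\end{thm}

Distinct simple $\W$-modules thus have distinct lowest weights and no common Virasoro constituent. So their characters are linearly independent, and each simple module $Y$ is isomorphic to its contragredient $Y^*$. By \cite{Hu}, every object of $\CC$ has finite length and $Y$ has a projective cover $P(Y)$. The injective hull of $Y$ is $P(Y)^*$.

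\begin{dfn}
Put $\X^\pm_{0,s}=\X^\pm_{r,0}=0$. For $X=\X^\epsilon_{r,s}$ we set
\[
X'=\X^{-\epsilon}_{r^\vee,s},\qquad X''=\X^{-\epsilon}_{r,s^\vee},\qquad X'''=\X^{\epsilon}_{r^\vee,s^\vee},
\]
\[
(L_X,\delta_X)=\begin{cases}(L_{r,s},\,1)&\text{if }\epsilon=+,\\ (L_{r,s^\vee},\,0)&\text{if }\epsilon=-.\end{cases}
\]
Let $d(X)\in\{0,1,2\}$ be the number of the inequalities $r<p$, $s<q$ that hold. We give $X$ the \emph{sign} $\epsilon$, and we give the minimal modules the sign $-$.
\end{dfn}

The list $X,X',X'',X''',L_X$ has one, two or five nonzero members for $d(X)=0,1,2$. They are distinct, because $p$ and $q$ are not both even.

\begin{prop}[\cite{Fe,FGST,TW}]
\label{screen}
Let $X=\X^\epsilon_{r,s}$. Then
\[
[\V^\epsilon_{r,s}]=[X]+[X']+[X'']+[X''']+\delta_X[L_X].
\]
If $r<p$, then $Q_+\V^\epsilon_{r,s}$ has the character of $X'\oplus X'''$. If $s<q$, then $Q_-\V^\epsilon_{r,s}$ has the character of $X''\oplus X'''$. If both hold, then $Q_+Q_-=Q_-Q_+$ on $\V^\epsilon_{r,s}$.
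\end{prop}

A detailed proof of the last assertion is given in \cite[Subsection 2.3]{Na3}.

\begin{thm}[\cite{AM1,AM2,AM3,TW}]
\label{Zhu}
The center of the Zhu algebra $A(\W)$ is generated by the class $[T]$ of the conformal vector. The minimal polynomial of $[T]$ has a simple root at the lowest weight of each of $\X^\pm_{p,q}$, and a triple root at the lowest weight of each minimal module.
\end{thm}

\subsection{Logarithmic modules}

For $M\in\CC$, let $N$ be the nilpotent part of $L_0$ on $M$. It commutes with all vertex operators and with all homomorphisms.

We recall the glued modules of \cite[Section 4]{Na1}. They are built with the logarithmic deformation of \cite{FFHST},
\[
\Delta_\pm\bigl(A(z)\bigr)=\log z\,(Q_\pm[0]A)(z)+\sum_{n\geq1}\frac{(-1)^{n+1}}{nz^n}(Q_\pm[n]A)(z),
\]
where $(Q_\pm[n]A)(z)={\rm Res}_{w=z}(w-z)^nQ_\pm(w)A(z)$. Put $\kappa=\alpha_--\alpha_+\neq0$.

\begin{dfn}[\cite{AM4,Na1}]
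Let $X=\X^\epsilon_{r,s}$ with $r<p$. If $s<q$, then $\PP^\epsilon_{r,s}$ is the $\W$-module
\[
\V^\epsilon_{r^\vee,s^\vee}\oplus\V^{-\epsilon}_{r,s^\vee}\oplus\V^{-\epsilon}_{r^\vee,s}\oplus\V^\epsilon_{r,s}
\]
on which $v\in\W$ acts by the matrix obtained by applying the entries of
\[
\begin{pmatrix}
1&0&0&0\\
\kappa\Delta_+&1&0&0\\
\kappa\Delta_-&0&1&0\\
\alpha_-\Delta_+\Delta_--\alpha_+\Delta_-\Delta_+&\Delta_-&\Delta_+&1
\end{pmatrix}
\]
to the field $Y(v,z)$. If $s=q$, then $\PP^\epsilon_{r,q}$ is the module $\V^{-\epsilon}_{r^\vee,q}\oplus\V^\epsilon_{r,q}$ defined in the same way by $\left(\begin{smallmatrix}1&0\\ \Delta_+&1\end{smallmatrix}\right)$. The module $\PP^\epsilon_{p,s}$ $(s<q)$ is its mirror image.
\end{dfn}

The last two modules are denoted by $\mathcal Q(X)_{\bullet,\bullet}$ in \cite{Na1}. The next lemma is all that we need to know about the glued modules.

\begin{lem}
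\label{glued}
Let $X=\X^\epsilon_{r,s}$ and $d=d(X)\geq1$. Then $\PP^\epsilon_{r,s}$ has length $4$ if $d=1$ and length $18$ if $d=2$. Moreover, $X$ is a composition factor of $N^d\PP^\epsilon_{r,s}$.
\end{lem}
\begin{proof}
The action is triangular with lattice modules on the diagonal, so Proposition \ref{screen} gives the length. Since $Q_\pm(z)$ is primary of weight one, $\Delta_\pm(T(z))=z^{-1}Q_\pm(z)$. So an entry $\Delta_\pm$ contributes $Q_\pm$ to $L_0$, and this term commutes with the undeformed $L_0$. For $d=1$ it follows that $N=Q_\pm$, and Proposition \ref{screen} applies.

For $d=2$, filter $\PP^\epsilon_{r,s}$ by submodules with the three layers
\[
\V^\epsilon_{r^\vee,s^\vee},\qquad \V^{-\epsilon}_{r,s^\vee}\oplus\V^{-\epsilon}_{r^\vee,s},\qquad\V^\epsilon_{r,s}.
\]
The operator $N$ vanishes on each layer, and induces the maps $\kappa(Q_+,Q_-)$ and $(Q_-,Q_+)$ between consecutive layers. Therefore $N^2$ is the map
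\[
\kappa(Q_-Q_++Q_+Q_-)=2\kappa\,Q_+Q_-:\V^\epsilon_{r^\vee,s^\vee}\to\V^\epsilon_{r,s}.
\]
By Proposition \ref{screen}, the Virasoro constituents of $X$ occur in $Q_-\V^\epsilon_{r^\vee,s^\vee}$, and do not occur in the kernel of $Q_+$ on $\V^{-\epsilon}_{r^\vee,s}$. So they occur in the $\W$-module $N^2\PP^\epsilon_{r,s}$, which must have $X$ as a composition factor.
\end{proof}

\section{Translation functors}
\label{transl}

\subsection{The functors $\Theta_\pm$ on $\W$-modules}

\begin{prop}
\label{theta}
Every object of $\CC$ lies in $\Oh$, and $\Theta_+$ lifts to an exact self-adjoint functor on $\CC$. For $1\leq r<p$ we have
\begin{align}
[\Theta_+\X^\epsilon_{r,s}]&=[\X^\epsilon_{r-1,s}]+[\X^\epsilon_{r+1,s}],\qquad
[\Theta_+L_{r,s}]=[L_{r-1,s}]+[L_{r+1,s}],\label{off}\\
[\Theta_+\X^\epsilon_{p,s}]&=2[\X^\epsilon_{p-1,s}]+2[\X^{-\epsilon}_{1,s}]+\delta_{\epsilon,+}[L_{p-1,s}].\label{on}
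\end{align}
\end{prop}
\begin{proof}
Let $M\in\CC$, and let $U$ be the Virasoro submodule generated by one vector. Then $U$ has a finite filtration by quotients of Verma modules, so it is Noetherian by Proposition \ref{FFchar}. By Theorem \ref{class} it also has a finite filtration whose layers are direct sums of simple objects of $\OO$. These sums must be finite, so $U\in\OO$ and $M\in\Oh$.

Next we show that $\mathcal R^2=1$ on $\W\boxtimes\K_{2,1}$. This is clear on the summand $\K_{1,1}\boxtimes\K_{2,1}$. For odd $k$, Lemma \ref{char} and \eqref{Z1} show that $\LL^k_{1,1}\boxtimes\K_{2,1}$ is the simple module $\LL^k_{2,1}$. Its lowest weight satisfies
\[
h((k+1)pq-2q-p)\equiv h(2q+p)\equiv h_{2,1}\pmod\Z .
\]
So $\theta$ and $\theta\boxtimes\theta$ both act on it as $e^{2\pi ih_{2,1}}$, and $\mathcal R^2=1$ by Theorem \ref{tensor}.

Let $\W$ act on the first factor of $\Theta_+M=M\boxtimes\K_{2,1}$. By the hexagon axiom and the previous paragraph, the double braiding of $\W$ with $\Theta_+M$ is $\mathcal R^2_{\W,M}\boxtimes1$. So $\Theta_+M$ is local, and it is grading-restricted by Lemma \ref{char}. The unit and counit of the self-adjunction are induced by the coevaluation and evaluation of $\K_{2,1}$, so they are $\W$-linear.

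It remains to compare characters. Equation \eqref{off} follows from \eqref{Z1}. By \eqref{Z1} and \eqref{Z2},
\[
\tau_+Z^k_{p,s}=2Z^k_{p-1,s}+Z^{k-1}_{1,s}+Z^{k+1}_{1,s}.
\]
Multiply this by $k$ and sum over the odd, or over the even, $k\geq1$. Since $Z^0_{1,s}=\ch L_{p-1,s}$, the result is \eqref{on}.
\end{proof}

Being exact and self-adjoint, the functors $\Theta_\pm$ preserve projective and injective modules, and
\begin{equation}
\label{extadj}
\Ext^1(\Theta_\pm M,M')\cong\Ext^1(M,\Theta_\pm M').
\end{equation}

\subsection{Block decomposition of $\CC$}

\begin{thm}
\label{blocks}
For $M\in\CC$, the summands in \eqref{linkage} are $\W$-submodules. Thus $\CC$ is a direct sum of \emph{blocks} indexed by the linkage classes. The simple modules in the block of $X=\X^\epsilon_{r,s}$ are the nonzero members of the list $X,X',X'',X''',L_X$.
\end{thm}
\begin{proof}
Let $m\in\beta$ and let $k$ be odd. The module $\LL^k_{1,1}$ is a quotient of $\K_{(k+1)p-1,1}$. By Theorem \ref{MS} it is therefore a quotient of $\K_{2,1}^{\boxtimes j}$, where $j=(k+1)p-2$ is even. So $\LL^k_{1,1}\boxtimes M_\beta$ is a quotient of $\Theta_+^jM_\beta$. Since $\tau_+^2$ shifts indices by $0$ and $\pm2q$, Lemma \ref{char} shows that its composition factors $L(h(m'))$ satisfy $m'\equiv\pm m\pmod{2q}$. The mirror argument gives $m'\equiv\pm m\pmod{2p}$. Hence $\W\boxtimes M_\beta$ belongs to the class $\beta$, and the action maps it into $M_\beta$.

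The module $X$ belongs to the class of
\begin{equation}
\label{mr}
m_r=rq+sp+npq,\qquad n=1-\delta_X.
\end{equation}
As $X$ varies, these $2pq$ integers represent each residue modulo $2pq$ once. The integers linked to $m_r$ are those congruent to $\pm rq\pm sp+npq$ modulo $2pq$. They correspond to the nonzero modules among $X,X',X'',X'''$. Finally, $L_{r,s}$ belongs to the class of $rq-sp$, which is that of $\X^+_{r,s}$.
\end{proof}

The block of $X$ is called \emph{thin} if $d(X)=1$ and \emph{thick} if $d(X)=2$.

Fix $s$ and $\epsilon$, and for $0\leq r\leq p$ let $\CC_r$ be the block belonging to the integer $m_r$ in \eqref{mr}. Let $Y_r$ be one of the five expressions $X,X',X'',X''',L_X$ for $X=\X^\epsilon_{r,s}$, regarded as a function of $r$. It is zero or a simple object of $\CC_r$. If $0<r<p$, then $p$ divides neither $q$ nor $m_r$, so $m_r+q\not\equiv\pm(m_r-q)\pmod{2p}$. Thus $\CC_{r-1}\neq\CC_{r+1}$, and \eqref{off} becomes
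\begin{equation}
\label{split}
\Theta_+Y_r\cong Y_{r-1}\oplus Y_{r+1}\qquad(0<r<p).
\end{equation}

\begin{prop}
\label{equiv}
For $1\leq r\leq p-2$ there is an equivalence $\CC_r\to\CC_{r+1}$ that sends $Y_r$ to $Y_{r+1}$ for each of the five expressions. In particular, it preserves the signs of simple modules.
\end{prop}
\begin{proof}
Let $F:\CC_r\to\CC_{r+1}$ and $G:\CC_{r+1}\to\CC_r$ be $\Theta_+$ followed by projection to the block. These functors are exact and adjoint. By \eqref{split} they exchange $Y_r$ and $Y_{r+1}$. So on a simple object the unit and the counit are nonzero maps between simple objects, hence isomorphisms. By the five lemma they are isomorphisms on all objects.
\end{proof}

With its mirror image, this shows that all thick blocks are equivalent. It also lets us replace a given $\X^\epsilon_{r,s}$ by one with $r\geq p-1$ and $s\geq q-1$, without changing $d(X)$.

\section{Projective covers of simple $\W_{p_+,p_-}$-modules}
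\label{proj}

We write $R_i(M)=\rad^iM/\rad^{i+1}M$ for the radical layers of $M$, and call $R_0(M)$ the top of $M$.

\subsection{Composition factors of the projective covers}

\begin{lem}
\label{center}
The center of $\End P(Y)$ is $\C$ for $Y=\X^\pm_{p,q}$. For a minimal module $Y$, it has the basis $1,N,N^2$, and $N^3=0$. In particular, $\X^\pm_{p,q}$ is projective and injective.
\end{lem}
\begin{proof}
Let $h$ be the lowest weight of $Y$. By Theorem \ref{blocks}, it is the smallest weight occurring in the block of $Y$. Indeed, for $Y=L_{r,s}$ the other simple modules have lowest weights $h(m)$ with $m=rq+sp$, $2pq-rq-sp$ and $2pq\pm(rq-sp)$, and each of these exceeds $|rq-sp|$.

Let $A_h$ be the direct factor of $A(\W)$ on which $[T]-h$ is nilpotent, and let $G$ be the $\W$-module induced from the regular $A_h$-module \cite{DLM}. It is generated by its lowest weight space $G[h]=A_h$, and it lies in $\CC$ by $C_2$-cofiniteness. The space $\Hom(G,M)$ consists of the vectors in $M[h]$ killed by all modes that lower the weight.

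Every simple quotient of $G$ has lowest weight $h$ and so is $Y$. Hence $G$ lies in the block of $Y$. On that block the functor $\Hom(G,M)=M[h]$ is exact. So $G$ is a sum of copies of $P(Y)$, and $\End G=A_h^{\rm op}$, with $N$ corresponding to $[T]-h$. The algebras $\End G$ and $\End P(Y)$ have the same center, which is given by Theorem \ref{Zhu}.

In a finite-dimensional local $\C$-algebra, the last nonzero power of the radical is central. So $\End P(Y)=\C$ for $Y=\X^\pm_{p,q}$. As $Y$ is the only simple module in its block, $P(Y)=Y=Y^*$.
\end{proof}

\begin{prop}
\label{factors}
Let $X=\X^\epsilon_{r,s}$ and $d=d(X)$.
\begin{enumerate}
\item $P(X)$ is also the injective hull of $X$, so $P(X)\cong P(X)^*$. We have
\[
[P(X)]=2^d\bigl([X]+[X']+[X'']+[X''']\bigr)+2[L_X].
\]
\item If $r<p$, there is a module $U_+(X)$ whose top and socle are $X$, with
\[
[U_+(X)]=2[X]+2[X']+\delta_X[L_X].
\]
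For $r=p-1$ it is $\Theta_+\X^\epsilon_{p,s}$, and in general it is the image of this module under the equivalences of Proposition \ref{equiv}. For $s<q$ we denote its mirror image by $U_-(X)$.
\end{enumerate}
\end{prop}
\begin{proof}
We first show that if $M$ has top and socle $\X^\epsilon_{p,s}$, then $\Theta_+M$ has top and socle $\X^\epsilon_{p-1,s}$. Let $Y$ be simple. By \eqref{off} and \eqref{on}, $\X^\epsilon_{p,s}$ is a composition factor of $\Theta_+Y$ only for $Y=\X^\epsilon_{p-1,s}$. In that case $\Theta_+Y=\X^\epsilon_{p-2,s}\oplus\X^\epsilon_{p,s}$ by \eqref{split}. So the spaces
\[
\Hom(\Theta_+M,Y)=\Hom(M,\Theta_+Y),\qquad\Hom(Y,\Theta_+M)=\Hom(\Theta_+Y,M)
\]
are one-dimensional for this $Y$ and vanish for all others, as claimed.

Taking $M=\X^\epsilon_{p,s}$ and using \eqref{on}, we obtain the second part.

For the first part we may assume $r\geq p-1$ and $s\geq q-1$. Put
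\[
P=\Theta_+^{\,p-r}\,\Theta_-^{\,q-s}\,\X^\epsilon_{p,q}.
\]
This module is projective and injective by Lemma \ref{center}. Its top and socle are $X$ by the claim and its mirror image. So it is both the projective cover and the injective hull of $X$. Its class is given by \eqref{on}. For example, if $d=2$, then
\[
[\Theta_-\X^\epsilon_{p,q}]=2[\X^\epsilon_{p,q-1}]+2[\X^{-\epsilon}_{p,1}],
\]
and $\Theta_+$ sends this to $4([X]+[X'])+4([X'']+[X'''])+2[L_X]$.
\end{proof}

\subsection{${\rm Ext}^1$-groups between simple modules}

\begin{lem}
\label{parity}
If $X$ and $Y$ are simple modules of the same sign, then $\Ext^1(X,Y)=0$.
\end{lem}
\begin{proof}
Suppose first that both are minimal, and let $E$ be an extension. For $u,v\in I$ we have $Y(u,z)Y(v,w)=0$ on $E$. By the Jacobi identity, all $u_nv$ act by zero on $E$. These vectors span a submodule of $I$. It is nonzero, since $Y(u,z)v\neq0$ for nonzero vectors $u,v$ of the simple vertex operator algebra $\V^+_{1,1}$ \cite[Proposition 11.9]{DL}. So it equals $I$, and $E$ is a module over $\W/I$. This algebra is rational \cite{Wa}, so $E$ splits.

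Otherwise, taking contragredients if necessary, let $X=\X^\epsilon_{r,s}$, and let $Y$ lie in the block of $X$. We use induction on $d(X)$, the case $d(X)=0$ being Lemma \ref{center}. By symmetry and Proposition \ref{equiv} we may assume $r=p-1$. Put $U=U_+(X)=\Theta_+\X^\epsilon_{p,s}$. By \eqref{split}, $\Theta_+Y$ is a sum of simple modules of sign $\epsilon$. So \eqref{extadj} and the induction hypothesis give
\[
\Ext^1(U,Y)=\Ext^1(\X^\epsilon_{p,s},\Theta_+Y)=0.
\]
Hence $\Ext^1(X,Y)$ is a quotient of $\Hom(\rad U,Y)$. The only composition factor of $\rad U$ of sign $\epsilon$ is its simple socle. So a nonzero map $\rad U\to Y$ would be nonzero on the socle, and hence injective. This is impossible, because $\rad U$ is not simple.
\end{proof}

Two consequences will be used. A module whose composition factors all have one sign is semisimple. Also, the radical layers of a module with simple top alternate in sign. In particular, the radical layers of $U_+(X)$ are
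\begin{equation}
\label{U}
X,\qquad 2X'\oplus\delta_XL_X,\qquad X.
\end{equation}

\subsection{Projective modules in the thin and thick blocks}

\begin{thm}
\label{layers}
Let $X=\X^\epsilon_{r,s}$. The radical layers of $P(X)$, and also its socle layers, are as follows.
\begin{enumerate}
\item If $r<p$ and $s=q$, they are $X,\ 2X',\ X$. If $r=p$ and $s<q$, they are $X,\ 2X'',\ X$.
\item If $r<p$ and $s<q$, they are
\[
X,\qquad H,\qquad 2X\oplus4X'''\oplus2(1-\delta_X)L_X,\qquad H,\qquad X,
\]
where $H=2X'\oplus2X''\oplus\delta_XL_X$.
\end{enumerate}
\end{thm}
\begin{proof}
Put $P=P(X)$. Since $P\cong P^*$, it suffices to find the radical layers. Each module $U_\pm=U_\pm(X)$ that is defined has top and socle $X$, so it is both a quotient and a submodule of $P$. In the first case it has the same length as $P$, and \eqref{U} applies.

In the second case, call a simple module \emph{even} if it has sign $\epsilon$, and \emph{odd} otherwise. By Proposition \ref{factors}, the odd composition factors of $P$ add up to $2[H]$. We locate both halves.

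Since $U_\pm$ are quotients of $P$, the layer $R_1(P)$ contains a copy of $H$ by \eqref{U}. Since $U_\pm$ are proper submodules of $P$, they lie in $\rad P$, and so
\[
S:=\rad U_++\rad U_-\subset\rad^2P.
\]
By \eqref{U}, $\rad S=X$, and $S/X$ is a sum of odd simple modules containing a copy of $H$. All odd factors are now accounted for. As $R_1(P)$ is odd, we get $R_1(P)\cong H\cong S/X$, and $\rad^2P/S$ has only even factors.

So $\rad^2P/S$ is semisimple, that is, $\rad^3P\subset S$. The quotient $S/\rad^3P$ lies in $R_2(P)$, which is even, while the top of $S$ is odd. Hence $\rad^3P=S$. This gives $R_3(P)\cong H$ and $\rad^4P=X$, and the remaining composition factors make up $R_2(P)$.
\end{proof}

\begin{prop}
\label{recognize}
Let $X=\X^\epsilon_{r,s}$, $d=d(X)$ and $M\in\CC$. If $X$ is a composition factor of $N^dM$, then $P(X)$ embeds in $M$.
\end{prop}
\begin{proof}
Put $P=P(X)$. As $N$ is nilpotent, $NP\subset\rad P$. As $X$ does not occur in $R_1(P)$, we even have $NP\subset\rad^2P$. So $N^dP\subset\rad^{2d}P$, which is the simple socle of $P$ by Theorem \ref{layers}.

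By assumption there is a nonzero map $P\to N^dM$. By projectivity it has the form $N^df$ for some $f:P\to M$. Then $f(N^dP)\neq0$. So $f$ is nonzero on the socle of $P$, and hence injective.
\end{proof}

We can now prove the main theorem.

\begin{thm}
\label{main}
For $1\leq r<p_+$, $1\leq s<p_-$ and $\epsilon=\pm$, the module $\PP^\epsilon_{r,s}$ is the projective cover of $\X^\epsilon_{r,s}$. The same holds for $\PP^\epsilon_{r,p_-}$ and $\PP^\epsilon_{p_+,s}$ in the thin blocks. The socle series of these modules are those given in Theorem \ref{layers}.
\end{thm}
\begin{proof}
By Lemma \ref{glued} and Proposition \ref{recognize}, the projective cover embeds in the glued module. By Lemma \ref{glued} and Proposition \ref{factors}, the two have the same length, namely $18$ in a thick block and $4$ in a thin block.
\end{proof}

\subsection{Projective covers of the minimal modules}

Fix a minimal module $L=L_{r,s}$. The other simple modules in its block are
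\[
A_1=\X^+_{r,s},\qquad A_2=\X^+_{r^\vee,s^\vee},\qquad B_1=\X^-_{r^\vee,s},\qquad B_2=\X^-_{r,s^\vee}.
\]

\begin{thm}
\label{minimal}
The module $P(L)$ is self-contragredient. Its radical layers, and also its socle layers, are
\[
L,\qquad A_1\oplus A_2,\qquad 2B_1\oplus L\oplus2B_2,\qquad A_1\oplus A_2,\qquad L.
\]
\end{thm}
\begin{proof}
Put $P=P(L)$ and $R_i=R_i(P)$.

\emph{The non-minimal factors.} For simple modules $X$ and $Y$, the space
\[
\Hom\bigl(P(Y)/\rad^iP(Y),\,(P(X)/\rad^iP(X))^*\bigr)
\]
has dimension $[P(X)/\rad^iP(X):Y]$, and it is symmetric in $X$ and $Y$. So $[R_i:X]=[R_i(P(X)):L]$; this is Landrock's reciprocity \cite{La}. By Theorem \ref{layers}, the non-minimal factors of $P$ lie in the stated layers. By Lemma \ref{parity}, $L$ occurs only in the $R_i$ with $i$ even. In particular $R_5=0$. Since $\rad P$ is a quotient of $P(A_1)\oplus P(A_2)$, we also have $[R_2:L]\leq2$.

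\emph{The minimal factors.} Put $E=\End P$ and $E_i=\Hom(P,\rad^iP)$. Then $E_iE_j\subset E_{i+j}$ and $E=\C\oplus E_2$, and
\[
\dim E_2/E_4=[R_2:L],\qquad\dim E_4=[R_4:L].
\]
Since $E_2E_4=E_4E_2=0$, the space $E_4$ is central. We have $N\in E_2$, and $N\notin E_4$ because $N^2\neq0$. So Lemma \ref{center} gives $E_4=\C N^2$, and $\dim E\leq4$. Thus $E$ is spanned by its center and at most one further element, and is therefore commutative. Hence $E=\C[N]/(N^3)$ and $[R_2:L]=[R_4:L]=1$. This proves the statement on radical layers.

\emph{The socle.} An endomorphism of $P$ with simple image is killed by $N$, so it is a multiple of $N^2$. Hence $L$ occurs once in the socle of $P$. For a non-minimal simple module $X$ in the block, we claim that
\begin{equation}
\label{homU}
\dim\Hom(U_+(X),P)=\delta_X.
\end{equation}
By Proposition \ref{equiv} we may assume $U_+(X)=\Theta_+\bar X$, where $\bar X$ is a simple module in a thin block. The module $\Theta_+P$ is projective, so by Proposition \ref{factors} its top and socle contain $\bar X$ equally often. Therefore
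\begin{align*}
\dim\Hom(\Theta_+\bar X,P)&=\dim\Hom(\bar X,\Theta_+P)=\dim\Hom(\Theta_+P,\bar X)\\
&=\dim\Hom(P,\Theta_+\bar X)=[U_+(X):L]=\delta_X.
\end{align*}

By \eqref{homU}, neither $B_1$ nor $B_2$ embeds in $P$. The module $\rad^3P$ is a non-split extension of $A_1\oplus A_2$ by $L$. So for some $i$ it contains a non-split extension $V$ of $A_i$ by $L$. Theorem \ref{layers} gives $\dim\Ext^1(A_i,L)=1$, so $V$ is a quotient of $U_+(A_i)$ by \eqref{U}. By \eqref{homU}, every nonzero map $U_+(A_i)\to P$ then has image $V$. Hence $A_i$ does not embed in $P$.

Finally, use Proposition \ref{equiv} and its mirror image to move $(r,s)$ to $(r^\vee,s^\vee)$. This gives a self-equivalence of the block that fixes $L$ and exchanges $A_1$ and $A_2$. So neither of them embeds in $P$.

Thus the socle of $P$ is $L$. So $P$ embeds in the injective hull $P^*$ of $L$, and $P\cong P^*$ by comparing lengths. The socle layers of $P^*$ are the contragredients of the radical layers of $P$.
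\end{proof}

\begin{remark}
The layers $R_1$ in Theorems \ref{layers} and \ref{minimal} give all $\Ext^1$-groups between simple modules. Within a block, the group is $\C^2$ between non-minimal modules of opposite signs, $\C$ between the minimal module and a module of sign $+$, and zero otherwise. This agrees with \cite[Section 6]{Na1}.
\end{remark}

\end{document}
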